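\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Inf}{\textnormal{Inf}}
\newcommand{\Var}{\textnormal{Var}}
\newcommand{\CD}{\textnormal{CD}}
\newcommand{\id}{\textnormal{id}}

\title{A short proof of the Eldan--Gross inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Eldan--Gross inequality relates the sensitivity, variance and influences of a Boolean function $f:\{-1,1\}^n\to\{-1,1\}$ by
\[
\E\sqrt{s_f}\ge C\,\Var(f)\sqrt{\log\left(1+\frac{e}{\sum_{j=1}^n\Inf_j(f)^2}\right)}.
\]
Ivanisvili and Zhang extended it to biased cubes and to products of spaces with positive Bakry--\'Emery curvature. We prove all three statements by applying hypercontractivity once, to the smoothed gradient of $f$, and integrating in time. The argument uses no isoperimetric inequality, martingale decomposition or noise sensitivity theorem, and small variance needs no separate treatment.
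\end{abstract}

\maketitle

{\footnotesize
\noindent{\em 2020 Mathematics Subject Classification.} 60E15; 68R05; 47D07.

\noindent{\em Key words.} Boolean functions. Influences. Hypercontractivity. Markov semigroups.\par}

\section{Introduction}

For $f:\{-1,1\}^n\to\R$, the discrete partial derivatives and gradient are
\[
\partial_jf(x):=\frac{f(x^{j\to1})-f(x^{j\to-1})}{2},\qquad \nabla f:=(\partial_1f,\dots,\partial_nf),
\]
where $x^{j\to a}$ is $x$ with its $j$-th coordinate set to $a$. If $f$ takes values in $\{-1,1\}$, the squared Euclidean length $|\nabla f(x)|^2$ is the \emph{sensitivity} $s_f(x)$, the number of neighbours of $x$ at which $f$ differs from $f(x)$. Let $\E$ and $\Var$ refer to the uniform measure, and let $\E_j$ average over $x_j$ alone. The \emph{influences} of $f$ and the sum of their squares are
\begin{equation}\label{eq:inf}
\Inf_j(f):=\E|f-\E_jf|,\qquad W(f):=\sum_{j=1}^n\Inf_j(f)^2 .
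\end{equation}
We use the same definitions on any product probability space. Throughout, $f$ is assumed nonconstant, so that $W(f)>0$.

\begin{theorem}[Eldan--Gross \cite{EG}]\label{thm:eg}
For some universal $C>0$, every $f:\{-1,1\}^n\to\{-1,1\}$ satisfies
\begin{equation}\label{eq:eg}
\E|\nabla f|\ge C\,\Var(f)\sqrt{\log\left(1+\frac{e}{W(f)}\right)}.
\end{equation}
\end{theorem}

The question goes back to Talagrand \cite{T97}, and Eldan and Gross settled it by stochastic analysis. Eldan, Kindler, Lifshitz and Minzer \cite{EKLM} found a proof by random restrictions, which relies on the noise sensitivity theorem of Keller and Kindler \cite{KK}; see also \cite[Remark 2]{BIM}. Short semigroup proofs are due to van Handel \cite{vH} and to Ivanisvili and Zhang \cite{IZ}, who also treat biased cubes and diffusions. These two proofs have four steps:
\begin{enumerate}
\item the bound $\Var(f)-\Var(P_tf)\le C\sqrt t\,\E|\nabla f|$ for the heat semigroup $P_t$, which \cite{IZ} derives from a local Bobkov inequality;
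\item decay of $\Var(P_tf)$ at the rate $\log(\Var(f)/W(f))$, from hypercontractivity and a martingale decomposition in the manner of Falik and Samorodnitsky \cite{FS};
\item a separate estimate, such as Talagrand's isoperimetric inequality \cite{T93}, to remove $\Var(f)$ from that logarithm;
\item a choice of $t$ depending on $f$.
\end{enumerate}
The recent quantum \cite{CL}, higher-order \cite{HL} and non-product \cite{CCZ} versions are organized along similar lines.

The purpose of this note is to replace the four steps by one estimate of the energy. On the uniform cube, with $s=1-e^{-t}$, it reads
\begin{equation}\label{eq:idea}
\E|\nabla P_{2t}f|^2\le e^{-t}\,\frac{W(f)^{s/4}}{\sqrt s}\,\E|\nabla f| .
\end{equation}
The left side integrates over $t>0$ to $\Var(f)/4$. The right side gives a Gaussian integral, which produces the square root of the logarithm. To prove \eqref{eq:idea}, we note that the vector field $P_t\nabla f$ is bounded by $\sqrt{W(f)}$ in $\ell^2(L^1)$, by $\E|\nabla f|$ in $L^1(\ell^2)$, and by $1/\sqrt s$ in $L^\infty(\ell^2)$. Hypercontractivity and H\"older's inequality combine these three norms into \eqref{eq:idea}; this is Lemma~\ref{lem:key}.

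The scheme of splitting the time between hypercontractivity and a uniform gradient bound belongs to Cordero-Erausquin and Ledoux \cite[Theorem 6]{CEL}, who apply it to each coordinate separately. Bouyrie \cite{Bou} used related arguments to bound noise stability by squared influences. Without the factor $W(f)^{s/4}$, estimate \eqref{eq:idea} is known: it is in the spirit of Ledoux \cite{Led} and is used in \cite{CL,HL}. Our contribution is the interpolation across coordinates that brings in this factor while keeping the first power of $\E|\nabla f|$.

\medskip

The argument carries over to the continuous setting of \cite{IZ}. Let $(E,\mu,\Gamma)$ be a full Markov triple in the sense of \cite[Chapter 3]{BGL}, with $\mu$ a probability measure and diffusion semigroup $P_t=e^{-tL}$. The condition $\CD(K,\infty)$ means that $\Gamma(P_tf)\le e^{-2Kt}P_t\Gamma(f)$. The model case is Gauss space, where $K=1$. We give $E^n$ the product measure and the product semigroup, still called $P_t$. With $\Gamma_j$ denoting $\Gamma$ acting on $x_j$, put
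\[
|\nabla_jf|:=\Gamma_j(f)^{1/2},\qquad |\nabla f|^2:=\sum_{j=1}^n|\nabla_jf|^2
\]
for $f$ in the domain $\mathcal D$ of the Dirichlet form. For Boolean $f$, the quantity $\E|\nabla f|$ is defined as usual by approximation: it is the infimum of $\liminf_k\E|\nabla f_k|$ over sequences $f_k\in\mathcal D$ converging to $f$ in $L^1$.

\begin{theorem}[Ivanisvili--Zhang \cite{IZ}]\label{thm:general}
Suppose that $(E,\mu,\Gamma)$ satisfies $\CD(K,\infty)$ with $K>0$. Then, with $C_K=\sqrt K/61$, every measurable $f:E^n\to\{-1,1\}$ satisfies
\begin{equation}\label{eq:tal}
\E|\nabla f|\ge C_K\Var(f)\sqrt{\log\left(\frac{e}{\Var(f)}\right)}
\end{equation}
and
\begin{equation}\label{eq:egc}
\E|\nabla f|\ge C_K\Var(f)\sqrt{\log\left(1+\frac{e}{W(f)}\right)}.
\end{equation}
\end{theorem}

In \cite{IZ}, inequality \eqref{eq:tal} is an ingredient of the proof of \eqref{eq:egc}. Here \eqref{eq:egc} is proved directly, and \eqref{eq:tal} follows from its case $n=1$.

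Our proofs of \eqref{eq:eg} and \eqref{eq:egc} use only $|f|\le1$. On the uniform cube, the extension to bounded functions is due to Han and Li \cite{HL}, who also give a Gaussian version. Appendix~\ref{app:one} shows that the same argument handles Talagrand's one-sided boundary.

\section{Discrete cube case}\label{sect:cube}

Fix $p\in(0,1)$ and put $q=1-p$ and $\sigma=2\sqrt{pq}\le1$. In this section, expectations and norms refer to the measure $\mu_p^{\otimes n}$, where $\mu_p=p\delta_1+q\delta_{-1}$. Let
\[
P_t=\prod_{j=1}^n\big((1-s)\,\id+s\,\E_j\big),\qquad s=1-e^{-t}.
\]
The letter $s$ keeps this meaning for the rest of the paper. On vector-valued functions $g$, the semigroup acts componentwise, and $\|g\|_\infty$ is the supremum of the Euclidean length $|g|$.

We have $f-\E_jf=(x_j-\E x_j)\,\partial_jf$, and $\E|x_j-\E x_j|=\Var(x_j)=\sigma^2$. Hence
\begin{equation}\label{eq:basic}
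\Inf_j(f)=\sigma^2\|\partial_jf\|_1,\qquad
\nabla P_tf=e^{-t}P_t\nabla f,\qquad
\Var(f)=2\sigma^2\int_0^\infty\E|\nabla P_tf|^2\,dt .
\end{equation}
The last identity comes from integrating $\frac{d}{dt}\E(P_tf)^2=-2\sum_j\|P_tf-\E_jP_tf\|_2^2$.

The next statement contains Theorem~\ref{thm:eg} and its biased version \cite[Theorem 3]{IZ}.

\begin{theorem}\label{thm:biased}
Every $f:\{-1,1\}^n\to[-1,1]$ satisfies
\[
\E|\nabla f|\ge\frac{\sqrt{pq}}{11}\,\Var(f)\sqrt{\log\left(1+\frac{e}{W(f)}\right)}.
\]
\end{theorem}

We need two standard tools. The first is a gradient bound. For $p=1/2$, the covariance identity in its proof is the one used in \cite{IVV}.

\begin{lemma}\label{lem:bessel}
If $|f|\le1$ and $t>0$, then $\|P_t\nabla f\|_\infty\le1/(\sigma\sqrt s)$.
\end{lemma}

\begin{proof}
Fix $x$, and form $y$ by resampling each coordinate of $x$ from $\mu_p$ with probability $s$, independently. Then $P_th(x)=\E_yh(y)$ for every $h$. Conditioning on whether $x_j$ is resampled shows that $v_j:=\Var(y_j)\ge s\sigma^2$. The variables $\xi_j=(y_j-\E_yy_j)/\sqrt{v_j}$ are orthonormal. Since $f(y)$ is affine in $y_j$ with slope $\partial_jf(y)$, we have $\E_y[f(y)\xi_j]=\sqrt{v_j}\,P_t\partial_jf(x)$. Bessel's inequality gives $\sum_jv_j\,(P_t\partial_jf(x))^2\le\E_yf(y)^2\le1$.
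\end{proof}

The second is the classical hypercontractive inequality of Bonami \cite{Bon} and Gross \cite{Gro}. The non-optimal constant below is checked in Appendix~\ref{app:hyper}.

\begin{proposition}\label{prop:hyper}
If $0\le\theta\le2pqs$, then $\|P_th\|_2\le\|h\|_{2/(1+\theta)}$ for all $h:\{-1,1\}^n\to\R$.
\end{proposition}

The main point is the following consequence of hypercontractivity, valid on any probability space.

\begin{lemma}\label{lem:key}
Let $0\le\theta<1$, and suppose that $\|P_th\|_2\le\|h\|_{2/(1+\theta)}$ for all bounded $h$. Then every bounded $\R^n$-valued function $g=(g_1,\dots,g_n)$ satisfies
\[
\E|P_tg|^2\le\Big(\sum_{j=1}^n\|g_j\|_1^2\Big)^{\theta/2}\,\|g\|_\infty^{1-\theta}\;\E|g| .
\]
\end{lemma}

\begin{proof}
Write $g_j^2=|g_j|^\theta|g_j|^{2-\theta}$. H\"older's inequality with exponents $\frac{1+\theta}{\theta}$ and $1+\theta$ gives
\[
\|P_tg_j\|_2^2\le\Big(\E|g_j|^{\frac2{1+\theta}}\Big)^{1+\theta}\le\|g_j\|_1^{\theta}\;\E|g_j|^{2-\theta}.
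\]
Sum over $j$, and apply H\"older's inequality to the sum at each point, with exponents $\frac2\theta$ and $\frac2{2-\theta}$:
\[
\E|P_tg|^2\le\E\sum_j\|g_j\|_1^\theta\,|g_j|^{2-\theta}\le\Big(\sum_j\|g_j\|_1^2\Big)^{\theta/2}\,\E|g|^{2-\theta}.
\]
Finally, $|g|^{2-\theta}\le\|g\|_\infty^{1-\theta}|g|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:biased}]
Write $W=W(f)$, fix $t>0$, and let $g=P_t\nabla f$. Jensen's inequality and Lemma~\ref{lem:bessel} give
\[
\sum_j\|g_j\|_1^2\le\frac{W}{\sigma^4},\qquad \E|g|\le\E|\nabla f|,\qquad\|g\|_\infty\le\frac1{\sigma\sqrt s}.
\]
Since $\nabla P_{2t}f=e^{-2t}P_tg$, Lemma~\ref{lem:key} yields, for $0\le\theta\le2pqs$,
\begin{equation}\label{eq:energy}
\sigma^2\,\E|\nabla P_{2t}f|^2\le e^{-4t}\,W^{\theta/2}\Big(\frac{\sigma}{\sqrt s}\Big)^{1-\theta}\E|\nabla f|\le e^{-t}\,\frac{W^{\theta/2}}{\sqrt s}\,\E|\nabla f| .
\end{equation}
The least value of $W^{\theta/2}$ in this range is $w^{pqs}$, where $w=\min\{W,1\}$. By \eqref{eq:basic} and $ds=e^{-t}dt$,
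\[
\Var(f)=4\sigma^2\int_0^\infty\E|\nabla P_{2t}f|^2\,dt\le4\,\E|\nabla f|\int_0^1w^{pqs}\,\frac{ds}{\sqrt s}.
\]
Put $\Lambda=\log(1+e/W)$. Then $we^\Lambda\le1+e<4$, so for $0<c\le1/4$,
\begin{equation}\label{eq:gauss}
\int_0^1w^{cs}\,\frac{ds}{\sqrt s}\le\sqrt2\int_0^\infty e^{-c\Lambda s}\,\frac{ds}{\sqrt s}=\sqrt{\frac{2\pi}{c\Lambda}} .
\end{equation}
Taking $c=pq$ proves the theorem, as $4\sqrt{2\pi}<11$.
\end{proof}

\section{Continuous counterparts}\label{sect:general}

We turn to Theorem~\ref{thm:general}. Dividing $L$ and $\Gamma$ by $K$, we may assume $K=1$. The following textbook facts hold on $E$, and also on $E^n$, because the curvature condition passes to products. They extend from the algebra of test functions to the functions below by the usual density argument.

\begin{proposition}\label{prop:cd}
Under $\CD(1,\infty)$, the following hold for $t>0$, $u\in\mathcal D$ and bounded $h$.
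\begin{enumerate}
\item Poincar\'e inequality \cite[Proposition 4.8.1]{BGL}: $\Var(u)\le\E|\nabla u|^2$.
\item Hypercontractivity \cite[Theorem 5.2.3, Proposition 5.7.1]{BGL}: $\|P_th\|_2\le\|h\|_{1+e^{-2t}}$.
\item Gradient bounds \cite[Theorem 5.5.2]{BGL}: $|\nabla P_tu|\le e^{-t}P_t|\nabla u|$ and, if $\inf h>0$,
\begin{equation}\label{eq:rev}
\frac{e^{2t}-1}{2}\,\frac{|\nabla P_th|^2}{P_th}\le P_t(h\log h)-P_th\,\log P_th .
\end{equation}
\end{enumerate}
\end{proposition}

Since $s\le\tanh t$ and $1+e^{-2t}=2/(1+\tanh t)$, item (2) lets us use Lemma~\ref{lem:key} for $0\le\theta\le s$. We also have
\begin{equation}\label{eq:comm}
|\nabla_jP_tu|\le e^{-t}P_t|\nabla_ju|,\qquad1\le j\le n .
\end{equation}
Indeed, item (3) applies to the factor of $P_t$ acting on $x_j$. The other factors are averages over the remaining variables, and they pass outside the seminorm $|\nabla_j\cdot|$ by Jensen's inequality.

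Unlike on the cube, $\Inf_j(f)$ is no longer a multiple of $\E|\nabla_jf|$. The next lemma takes the place of Lemma~\ref{lem:bessel} and also lets us compare the two after smoothing.

\begin{lemma}\label{lem:grad}
For bounded $h:E^n\to\R$ and $t>0$,
\[
|\nabla P_th|^2\le\frac2t\,P_t|h|\,\sqrt{P_t(h^2)} .
\]
In particular, with $b=\sqrt{2/t}$,
\begin{equation}\label{eq:two}
|\nabla P_th|\le b\,\|h\|_\infty,\qquad\big(\E|\nabla P_th|\big)^2\le b^2\,\|h\|_1\|h\|_2 .
\end{equation}
\end{lemma}

\begin{proof}
Suppose first that $\inf h>0$. At a fixed point, put $m=P_th$ and $M=\sqrt{P_t(h^2)}$. By Jensen's inequality for the Markov kernel weighted by $h/m$, the right side of \eqref{eq:rev} is at most $m\log(M^2/m^2)$. This is at most $M$, because $2\log z\le z$. Thus $t|\nabla P_th|^2\le mM$. The same bound holds for $h\ge0$, by adding $\varepsilon$ and letting $\varepsilon\to0$. For general $h$, use $|\nabla P_th|^2\le2|\nabla P_th_+|^2+2|\nabla P_th_-|^2$. The first bound in \eqref{eq:two} is then immediate. The second follows from the Cauchy--Schwarz inequality and the invariance of the measure.
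\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
It suffices to prove \eqref{eq:egc} for $f\in\mathcal D$ with $|f|\le1$. Indeed, truncating an approximating sequence to $[-1,1]$ does not increase its gradients, and the variances and influences then converge.

Define $W$, $w$ and $\Lambda$ as in Section~\ref{sect:cube}. Fix $t>0$, and let $g_j=|\nabla_jP_{2t}f|$ and $b=\sqrt{2/t}$. Proposition~\ref{prop:cd}(3) and \eqref{eq:two} give
\[
\E|g|\le\E|\nabla f|,\qquad\|g\|_\infty\le b .
\]
For the third norm, let $h_j=P_t(f-\E_jf)=P_tf-\E_jP_tf$, so that $g_j=|\nabla_jP_th_j|\le|\nabla P_th_j|$. We have $\|h_j\|_1\le\Inf_j(f)$. The Poincar\'e inequality in each variable gives $\sum_j\|h_j\|_2^2\le\E|\nabla P_tf|^2\le b^2$. So by \eqref{eq:two} and Cauchy--Schwarz,
\[
\sum_j\|g_j\|_1^2\le b^2\sum_j\|h_j\|_1\|h_j\|_2\le b^3\sqrt W .
\]
Now \eqref{eq:comm} and Lemma~\ref{lem:key} yield, for $0\le\theta\le s$,
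\[
\E|\nabla P_{3t}f|^2\le e^{-2t}\,\E|P_tg|^2\le e^{-2t}\,b^{1+\theta/2}\,W^{\theta/4}\,\E|\nabla f|\le2e^{-t}\,\frac{W^{\theta/4}}{\sqrt s}\,\E|\nabla f| .
\]
In the last step, $\theta\le s\le t$ gives $b\le\sqrt{2/s}$ and $b^{\theta/2}=(2/t)^{\theta/4}\le e^{1/(2e)}<\sqrt2$. The least value of $W^{\theta/4}$ is $w^{s/4}$. Since $\frac d{dt}\Var(P_tf)=-2\,\E|\nabla P_tf|^2$ and $\Var(P_tf)\to0$, estimate \eqref{eq:gauss} gives
\[
\Var(f)=6\int_0^\infty\E|\nabla P_{3t}f|^2\,dt\le12\,\E|\nabla f|\int_0^1w^{s/4}\,\frac{ds}{\sqrt s}\le12\sqrt{\frac{8\pi}{\Lambda}}\;\E|\nabla f| .
\]
This proves \eqref{eq:egc}, as $12\sqrt{8\pi}<61$.

For \eqref{eq:tal}, regard $E^n$ as a single factor satisfying $\CD(1,\infty)$. A Boolean function then has only one influence, namely $\E|f-\E f|=1-(\E f)^2=\Var(f)\le1$. Apply \eqref{eq:egc} and use $1+e/\Var(f)^2\ge e/\Var(f)$.
\end{proof}

\appendix

\section{Proof of Proposition \ref{prop:hyper}}\label{app:hyper}

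We use Gross's theorem \cite{Gro} in the following form; see \cite[Lemma 3.2, Theorem 3.5]{DSC}. Suppose that
\[
\alpha\,\E\Big[h^2\log\frac{h^2}{\E h^2}\Big]\le\Var(h)
\]
for all nonzero $h$ on $(\{-1,1\},\mu_p)$. Then $\|P_th\|_2\le\|h\|_{1+e^{-4\alpha t}}$ on $\{-1,1\}^n$ for every $n$.

The hypothesis holds with $\alpha=pq$. Indeed, if $h(1)=a$ and $h(-1)=b$, then $\log z\le z-1$ and Cauchy--Schwarz give
\[
\E\Big[h^2\log\frac{h^2}{\E h^2}\Big]\le\frac{\Var(h^2)}{\E h^2}=(a-b)^2\,\frac{pq\,(a+b)^2}{pa^2+qb^2}\le(a-b)^2=\frac{\Var(h)}{pq}.
\]
Now $1+e^{-4pqt}=2/(1+\tanh(2pqt))$, and $\tanh(2pqt)\ge1-e^{-2pqt}\ge2pqs$, the last step by concavity. Monotonicity of the $L^r$-norms completes the proof.\qed

\section{More on the one-sided boundary}\label{app:one}

For $f:\{-1,1\}^n\to\{-1,1\}$, let $h_f=s_f\,\mathbf 1_{\{f=1\}}$. Talagrand's conjecture, as recalled in \cite{IZ}, asks for \eqref{eq:eg} on the biased cube with $\E\sqrt{h_f}$ on the left. The uniform case is proved in \cite{EKLM}, where the extension to biased measures is also indicated. In the notation of Section~\ref{sect:cube}, a different choice of $g$ gives
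\begin{equation}\label{eq:one}
\E\sqrt{h_f}\ge\frac{(pq)^2}{22}\,\Var(f)\sqrt{\log\left(1+\frac e{W(f)}\right)}.
\end{equation}

To see this, fix $t>0$, and let $u=P_tf$ and $g_j=(u-\E_ju)_+$. Then $g_j\le P_t[(f-\E_jf)_+]$ and $g_j\le2|\partial_ju|$, while $\sum_j(f-\E_jf)_+^2\le4h_f$. By Jensen's inequality and Lemma~\ref{lem:bessel},
\[
\sum_j\|g_j\|_1^2\le W,\qquad\E|g|\le2\,\E\sqrt{h_f},\qquad\|g\|_\infty\le\frac2{\sigma\sqrt s}.
\]
Moreover, $\E_jg_j=\frac12\E_j|u-\E_ju|=\frac12\sigma^2|\partial_ju|$, so $|\partial_jP_{2t}f|\le2\sigma^{-2}e^{-t}\,\E_jP_tg_j$. Since $\E_j$ contracts $L^2$, Lemma~\ref{lem:key} gives, for $0\le\theta\le2pqs$,
\[
\sigma^2\,\E|\nabla P_{2t}f|^2\le\frac{4e^{-2t}}{\sigma^2}\,\E|P_tg|^2\le e^{-t}\,\frac{W^{\theta/2}}{\sqrt s}\cdot\frac{16}{\sigma^3}\,\E\sqrt{h_f}.
\]
This is \eqref{eq:energy} with $16\sigma^{-3}\,\E\sqrt{h_f}$ in place of $\E|\nabla f|$, and the same integration proves \eqref{eq:one}.

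\end{document}
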